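\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=1.25in,top=1.2in,right=1.25in,bottom=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\conn}{\mathbin{\#}}
\newcommand{\bconn}{\mathbin{\natural}}
\newcommand{\sss}{S^2\times S^2}
\newcommand{\wtilde}{\widetilde W}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{Tball}{Theorem~\ref{T:ball}}
\newtheorem*{Tdehn}{Theorem~\ref{T:dehn}}
\newtheorem*{Texample}{Theorem~\ref{T:example}}
\newtheorem*{Tstable}{Theorem~\ref{T:stable}}

\title[Dehn's lemma for arbitrary fundamental groups]{Dehn's lemma in dimension four for arbitrary fundamental groups}
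\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a $2$-sphere in the boundary of a $4$-manifold $W$ that cuts off a homology sphere whose fundamental group dies in $W$. Ray and Ruberman proved that $S$ bounds a locally flat ball in $W$ provided that $\pi_1(W)$ is good. We prove this for every fundamental group, by way of a $4$-dimensional loop theorem. We deduce that if $W$ is compact, $\partial W$ is a homology sphere, and $\pi_1(W)$ is not a non-trivial free product, then a sphere in $\partial W$ bounds a locally flat ball if and only if it is null-homotopic. An example shows that free products must be excluded. We also show that a null-homotopic sphere in the boundary of any compact $4$-manifold bounds a ball after connected sum with copies of $\sss$, in both the smooth and topological categories, and we give an application to tori.
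\end{abstract}
\maketitle

\section{Introduction}
Dehn's lemma converts a null-homotopy of a simple closed curve in the boundary of a $3$-manifold into an embedded disk. In~\cite{RR}, Ray and Ruberman asked what happens one dimension higher: if a $2$-sphere $S$ in the boundary $Y$ of a $4$-manifold $W$ is null-homotopic in $W$, must it bound an embedded ball? They found counterexamples, and also a positive result~\cite[Theorem 2.4]{RR}. Namely, $S$ bounds a topologically embedded ball if $Y=Y_1\conn_S Y_2$, where $Y_2$ is a homology sphere, the map $\pi_1(Y_2)\to\pi_1(W)$ is trivial, and $\pi_1(W)$ is good in the sense of Freedman. Here and below, topological embeddings are locally flat, and $4$-manifolds are connected.

The last hypothesis is needed in their proof in order to apply the $s$-cobordism theorem to $W$, and it is a severe one. The groups known to be good are those built from groups of subexponential growth~\cite{FT,KQ}, or more generally of finite collision rank~\cite{Kru}, by extensions and direct limits. None of them contains a non-abelian free group, and a recent preprint~\cite{OAI}, which we do not use, announces that the disk embedding theorem fails for free groups. Our main result removes the hypothesis altogether.

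\begin{Tball}
Let $W$ be any topological $4$-manifold and $Y=Y_1\conn_S Y_2$ a component of $\partial W$. Suppose that $Y_2$ is a homology sphere and that $\pi_1(Y_2)\to\pi_1(W)$ is trivial. Then $S$ bounds a topologically embedded ball in $W$. The ball may be chosen to split $W$ as $W'\bconn\Delta$, where $\Delta$ is a compact contractible manifold with boundary $Y_2$.
\end{Tball}

For instance, if $Y$ is a homology sphere and $\pi_1(W)$ is free, or a surface group, or any other residually solvable group, then every sphere in $Y$ bounds a ball (Corollary~\ref{C:solvable}). The abelian case is~\cite[Corollary 2.5]{RR}. The related results of Freedman and Quinn on connected sums and $\pi_1$-negligible embeddings~\cite[Chapter 10]{FQ} also concern good groups. The closest statements that we know for other groups have weaker conclusions: the argument of~\cite{RR} gives a splitting up to $s$-cobordism, and Davis and Hillman~\cite[Corollary 12]{DH} obtain one up to homotopy equivalence when $W$ is aspherical and $\pi_1(W)$ has no non-trivial finitely generated perfect subgroup.

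We prove Theorem~\ref{T:ball} by finding a simply connected submanifold of $W$ that contains the punctured $Y_2$. To do this we show that generators of $\pi_1(Y_2)$ are represented by a link that is slice in $W$. The usual difficulty in constructing such disks is that raising the height of a capped grope increases the number of group elements carried by its double points. In a perfect group, however, every element is a product of arbitrarily deep commutators in a fixed set of generators, and so we can work with one fixed finite set of double points. A nilpotence argument in the spirit of Freedman and Teichner~\cite{FT} then yields $\pi_1$-null disks, and a theorem of Cha and Powell~\cite{CP} yields embedded ones. The general statement is Theorem~\ref{T:slice}. It also gives a loop theorem: if a closed hyperbolic boundary component of an orientable $4$-manifold is not $\pi_1$-injective, then it contains a homotopically essential knot that is slice (Corollary~\ref{C:loop}).

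Next we return to the original hypothesis that $S$ is null-homotopic. We show that a null-homotopy determines an action of $\pi_1(W)$ on a tree, and this leads to a direct analogue of Dehn's lemma.

\begin{Tdehn}
Let $W$ be a compact $4$-manifold whose boundary is a homology sphere, and suppose that $\pi_1(W)$ is not a free product of two non-trivial groups. Then a sphere in $\partial W$ bounds a topologically embedded ball in $W$ if and only if it is null-homotopic in $W$.
\end{Tdehn}

By~\cite[Theorems 2.3 and 2.6]{RR}, one can neither omit the homology sphere condition from these two theorems nor ask for a smooth ball. The condition on free products cannot be omitted either.

\begin{Texample}
There is a compact smooth orientable $4$-manifold $W$, with boundary a homology sphere, and a sphere in $\partial W$ that is null-homotopic in $W$ but bounds no topologically embedded ball.
\end{Texample}

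On the other hand, all such failures disappear after stabilization.

\begin{Tstable}
A sphere in the boundary of a compact topological (resp.\ smooth) $4$-manifold $W$ is null-homotopic in $W$ if and only if it bounds a topologically (resp.\ smoothly) embedded ball in $W\conn n(\sss)$ for some $n$.
\end{Tstable}

This is a relative of the stable Kneser theorem of Kreck, L\"uck, and Teichner~\cite{KLT2}, in which a free product decomposition of the fundamental group is part of the given data. Finally, in Proposition~\ref{P:torus} we use Theorem~\ref{T:ball} to relax the irreducibility hypothesis in the criterion of~\cite[Proposition 3.2]{RR} for a torus to bound a topologically embedded solid torus.

\section{A loop theorem}\label{S:loop}
In this section $H$ is a compact connected $3$-dimensional submanifold of $\partial W$, and $\Gamma=\pi_1(H)$. We write $\Gamma_1=\Gamma$, $\Gamma_{k+1}=[\Gamma,\Gamma_k]$ for the lower central series and $\Gamma^{(k)}$ for the derived series, so that $\Gamma^{(k)}\subseteq\Gamma_{k+1}$. A subset of $W$ is \emph{$\pi_1$-null} if all loops in it are null-homotopic in $W$. A link in $\partial W$ is \emph{slice} in $W$ if it bounds disjoint locally flat disks; no framing is prescribed. Such disks have product neighborhoods~\cite[\S 9.3]{FQ}. The complement of an interior point in $W$ is smoothable~\cite[\S 8.2]{FQ}, which will allow us to use smooth general position. Immersed disks are always proper and generic.

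We need two tools. The first is Casson's finger move~\cite[Lecture I]{Cas}. Let $C$ be a collection of immersed disks in a smooth $4$-manifold $N$, and call any conjugate of a small linking circle of $C$, with either orientation, a meridian. The meridians generate the kernel of $\pi_1(N-C)\to\pi_1(N)$. Given two meridians $m$ and $m'$, a finger move between the corresponding disks along a suitable arc changes $\pi_1(N-C)$ by adding exactly the relation $[m,m']=1$.

The second tool concerns capped gropes~\cite[Chapter 2]{FQ}. A grope $g$ of height two consists of a compact oriented surface $\Sigma$ with one boundary component, the \emph{first stage}, with another such surface attached along each curve of a standard symplectic basis. The \emph{attaching circle} is $\partial\Sigma$. The curves in symplectic bases for the second stage surfaces are the \emph{tips}, and they freely generate $\pi_1(g)$. Attaching disks, or \emph{caps}, to the tips gives a complex with a standard embedding in $\R^3$. Let $V$ be a thickening of $g$ in $\R^3$. We push the tips along the caps into $\partial V$, and frame them using that surface. Then $V$ is a boundary-connected sum of solid tori, each having one tip as a longitude. A \emph{properly immersed capped grope} of height two is obtained by attaching $2$-handles to $V\times I$ along the framed tips, and introducing plumbings among these handles. The following is a special case of~\cite[Theorem 3.4]{CP}, which requires only that the images be good groups.

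\begin{theorem}[Cha--Powell]\label{T:CP}
Let $G_1,\dots,G_r$ be disjoint properly immersed capped gropes of height two in a compact oriented $4$-manifold $M$, with attaching regions in $\partial M$. Let $F_i$ be the first stage surface of $G_i$, and $\nu G_i$ a further thickening of $G_i$. If
\[
\pi_1(\nu G_i-F_i)\longrightarrow\pi_1\bigl(M-(F_1\cup\dots\cup F_r)\bigr)
\]
has cyclic image for each $i$, then the attaching circles form a link that is slice in $M$.
\end{theorem}

We begin with two lemmata. The first is the key step; it adapts the use of nilpotent Milnor groups in~\cite{FT}.

\begin{lemma}\label{L:null}
Suppose that $W$ is smooth and $H$ is $\pi_1$-null. Then there are an integer $k$ and a connected $\pi_1$-null open set $U\subseteq W$ containing $H$ such that $\Gamma_{k+1}$ maps trivially to $\pi_1(U)$.
\end{lemma}

\begin{proof}
Choose a link in $H$ whose components normally generate $\Gamma$, and immersed disks in $W$ bounded by it. Let $k$ be the total number of intersections and self-intersections of these disks. Thickening $H$ and the disks gives a simply connected manifold
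\[
N=(H\times I)\cup\text{$2$-handles}
\]
and an immersion $q\colon N\to W$ that is the identity on $H=H\times\{0\}$. For $j=1,\dots,k$ there are disjoint small disks $d_j^+$ and $d_j^-$ in the cores of the handles such that $q$ identifies the blocks $B_j^+=d_j^+\times D^2$ and $B_j^-=d_j^-\times D^2$, interchanging the factors. There are no other identifications. Let $C_j\subset B_j^-$ be the product of the center of $d_j^-$ with $D^2$. This is a properly embedded disk in $N$, and
\[
q(C_j)=q(d_j^+\times\{0\}).
\]

Let $G=\pi_1(N-\bigcup C_j)$, and let $M_j$ be the normal subgroup generated by the meridians of $C_j$. Since $N$ is simply connected, $G=M_1\cdots M_k$. Hence
\[
\overline G=G\Big/\prod_j\,[M_j,M_j]
\]
is a product of $k$ abelian normal subgroups, and is nilpotent of class at most $k$ by Fitting's theorem. As $G$ is finitely generated, $\overline G$ is finitely presented. It is therefore obtained from $G$ by imposing finitely many relations $[m,m']=1$, where in each one $m$ and $m'$ are meridians of the same $C_j$. Perform the corresponding finger moves. By general position, the guiding arcs can be taken to be disjoint and to miss the cocore of each $B_i^+$, and hence to miss $B_i^+$. We obtain pairwise disjoint immersed disks $C_j'$, with $\partial C_j'=\partial C_j$, whose union $C'$ satisfies
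\[
C'\subset N-\bigcup_i B_i^+\qquad\text{and}\qquad \pi_1(N-C')\cong\overline G.
\]

Since $\Gamma/\Gamma_{k+1}$ is finitely presented, $\Gamma_{k+1}$ is normally generated in $\Gamma$ by finitely many loops $\gamma_\ell$. These die in $\overline G$, so they bound maps $f_\ell\colon D^2\to N-C'$. Make $f_\ell$ transverse to the cocore of each $B_j^+$. After a further homotopy supported near these blocks, $f_\ell^{-1}(B_j^+)$ is a finite union of disjoint subdisks, each mapped homeomorphically onto $d_j^+\times\{0\}$. Delete the interiors of all the subdisks, and let $K\subset N$ be the union of $H$ with the images of the remaining planar surfaces. Then $K$ is compact, misses $C'$, and meets $B_j^+$ only in $\partial d_j^+\times\{0\}$, the circle that $q$ identifies with $\partial C_j'$. It follows that $q$ embeds each of $K$ and $C'$, and that the only identifications between them occur along these circles. Put
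\[
Z=q(K)\cup q(C').
\]
Each $\gamma_\ell$ is null-homotopic in $Z$, because a deleted subdisk with image $q(d_j^+\times\{0\})$ can be replaced by the immersed disk $q(C_j')$, which has the same boundary.

We claim that the inclusion of $Z$ lifts to the universal cover $\wtilde$. Choose a lift $\tilde q\colon N\to\wtilde$ of $q$. For each $j$ there is a covering transformation $t_j$ such that $\tilde q(x)=t_j\tilde q(y)$ whenever $x\in B_j^+$ and $y\in B_j^-$ have the same image in $W$. Define $\sigma\colon Z\to\wtilde$ by
\[
\sigma(q(x))=\tilde q(x)\quad (x\in K),\qquad\qquad \sigma(q(y))=t_j\tilde q(y)\quad (y\in C_j').
\]
The formulas agree on the overlaps, so $\sigma$ is a continuous lift. The covering projection is a local homeomorphism that is injective on the compact connected set $\sigma(Z)$, so it is injective on a connected open neighborhood of $\sigma(Z)$. The image $U$ of that neighborhood is $\pi_1$-null and contains $Z$, as required.
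\end{proof}

The second lemma is a form of the contraction and push-off construction of~\cite[\S 2.3]{FQ}. From now on, knots represent group elements up to conjugacy.

\begin{lemma}\label{L:disjoint}
Let $U$ be a smooth $4$-manifold with $H\subseteq\partial U$, and let $\Lambda$ be the kernel of $\Gamma\to\pi_1(U)$. Any elements $\lambda_1,\dots,\lambda_r$ of $[\Lambda,\Lambda]$ are represented by the components of a link in $H$ that bound pairwise disjoint immersed disks in $U$.
\end{lemma}

\begin{proof}
Write $\lambda_i$ as a product of commutators of elements of $\Lambda$, and thicken a bouquet of circles representing those elements. In this way we get disjoint handlebodies $H_i\subset\inte(H)$, each $\pi_1$-null in $U$, such that $\lambda_i$ is represented by a knot $J_i$ that is null-homologous in $H_i$. Choose collections $\cD_i$ of immersed disks in $U$, in general position, such that $\partial\cD_i$ lies in $H_i$ and normally generates $\pi_1(H_i)$.

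Suppose inductively that $J_1,\dots,J_{i-1}$ bound pairwise disjoint immersed disks $E_1,\dots,E_{i-1}$ that miss $\cD_i,\dots,\cD_r$. Let $U'$ be the complement of these $i-1$ disks, and let $\cD=\bigcup_{j>i}\cD_j$. The disks $\cD_i$ show that $\pi_1(H_i)$ dies in $U'$. So each element of a finite generating set for $\pi_1(H_i)$ is a product of meridians of $\cD$ in $\pi_1(U'-\cD)$. Finitely many finger moves on $\cD$ within $U'$ make all the meridians that occur commute. Then $\pi_1(H_i)$ has abelian image in $\pi_1(U'-\cD)$, and so $J_i$ bounds an immersed disk $E_i$ in $U'-\cD$. This completes the inductive step.
\end{proof}

\begin{theorem}\label{T:slice}
Suppose that $W$ is an orientable topological $4$-manifold and $H$ is $\pi_1$-null. Then there is an integer $n$ such that any elements $w_1,\dots,w_r$ of $\Gamma^{(n)}$ are represented by the components of a link in $H$ that is slice in $W$.
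\end{theorem}

\begin{proof}
Delete an interior point of $W$, smooth the result, and pass to a compact neighborhood of the union of $H$ with null-homotopies for generators of $\Gamma$. Thus we may assume that $W$ is smooth and compact. Take $k$ and $U$ from Lemma~\ref{L:null}, let $\Lambda$ be the kernel of $\Gamma\to\pi_1(U)$, and set $n=k+3$. Since $\Gamma^{(k)}\subseteq\Lambda$, each $w_i$ lies in the second derived subgroup of $[\Lambda,\Lambda]$. Hence there are a grope $g_i$ of height two and a homomorphism $\varphi_i\colon\pi_1(g_i)\to[\Lambda,\Lambda]$ taking the attaching circle to $w_i$. Let $\Sigma_i$ be the first stage of $g_i$ and $V_i$ the $3$-dimensional thickening of $g_i$.

Apply Lemma~\ref{L:disjoint} to the images of all the tips of all the $g_i$. We obtain a link $L\subset \inte(H)$, with one component for each tip, bounding pairwise disjoint immersed disks in $U$. Add local kinks so that the signed number of double points of each disk is zero, and give $L$ the framing that extends over the normal bundles of the disks. Now embed the $V_i$ disjointly in $H$, so that the framed tips become the framed link $L$ and the inclusion of $V_i$ induces $\varphi_i$ up to conjugacy. To do so, place the solid torus summands along the components of $L$, twisted according to the framing, and join them along arcs in the homotopy classes dictated by the $\varphi_i$. The knot $\partial\Sigma_i\subset H$ then represents $w_i$.

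Form $W^+$ by attaching an external collar $\partial W\times[0,2]$ along $\partial W\times\{0\}$. Place each $g_i\subset V_i$ in the level $H\times\{1\}$, and extend its first stage to the properly embedded surface
\[
F_i=(\Sigma_i\times\{1\})\cup(\partial\Sigma_i\times[1,2]).
\]
Cap each tip by following the model cap out to $\partial V_i\times\{1\}$, then a component of $L\times[0,1]$, and then the corresponding immersed disk in $U$. The interiors of the caps miss the surface stages, distinct caps are disjoint apart from the points where dual tips meet, and the framings agree with those of the model. Thickening, we get disjoint properly immersed capped gropes $G_i$ of height two in $W^+$.

It remains to check the hypothesis of Theorem~\ref{T:CP}. Write $F=\bigcup F_j$. The space $\nu G_i-F_i$ deformation retracts to the normal circle bundle $F_i\times S^1$ together with disjoint pieces $R$, one for each second stage surface. Such a piece consists of that surface, less a collar, and its caps. It is attached to $F_i\times S^1$ along one circle, and these circles project to a symplectic basis of $F_i$. Each $R$ lies in $(U\cup (H\times[0,1]))-F$, while $F$ lies in the levels $[1,2]$. So a loop in $R$ can be pushed down the collar into $U$ without meeting $F$. It then contracts in $W$, since $U$ is $\pi_1$-null, and $W$ is disjoint from $F$. By van Kampen's theorem, the image of $\pi_1(\nu G_i-F_i)$ in $\pi_1(W^+-F)$ is therefore a quotient of $\pi_1(F_i)\times\Z$ in which lifts of a free basis of $\pi_1(F_i)$ are trivial. This image is cyclic, generated by the meridian of $F_i$.

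Thus the link $\bigcup\partial\Sigma_i\times\{2\}$ is slice in $W^+$. Absorbing the collar gives the result.
\end{proof}

The last part of this argument may be compared with Freedman's slicing of certain boundary links in $S^3$~\cite{F85}, where $\pi_1$-nullity is automatic. We record one consequence before turning to spheres.

\begin{corollary}\label{C:loop}
Let $Y$ be a boundary component of an orientable $4$-manifold $W$. If the kernel of $\pi_1(Y)\to\pi_1(W)$ has a finitely generated subgroup that is not solvable, then some homotopically essential knot in $Y$ is slice in $W$. This applies whenever $Y$ is closed and hyperbolic and the kernel is non-trivial.
\end{corollary}

\begin{proof}
Let $H\subset Y$ be a handlebody whose fundamental group maps onto the given subgroup. Every $\Gamma^{(n)}$ has non-trivial image in $\pi_1(Y)$, so Theorem~\ref{T:slice} provides the knot. For the last statement, a non-trivial normal subgroup of a cocompact Kleinian group contains a free group of rank two.
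\end{proof}

\section{Dehn's lemma for spheres}\label{S:spheres}
In this section $Y$ is a component of $\partial W$, and $Y=Y_1\conn_S Y_2$ means that $S$ divides $Y$ into punctured copies $Y_1^\circ$ and $Y_2^\circ$ of $Y_1$ and $Y_2$. We do not require $W$ to be compact or orientable.

\begin{theorem}\label{T:ball}
Let $W$ be any topological $4$-manifold and $Y=Y_1\conn_S Y_2$ a component of $\partial W$. Suppose that $Y_2$ is a homology sphere and that $\pi_1(Y_2)\to\pi_1(W)$ is trivial. Then $S$ bounds a topologically embedded ball in $W$. The ball may be chosen to split $W$ as $W'\bconn\Delta$, where $\Delta$ is a compact contractible manifold with boundary $Y_2$.
\end{theorem}

\begin{proof}
Let $H$ be the union of $Y_2^\circ$ with a collar of $S$ in $Y_1^\circ$. The group $\Gamma=\pi_1(H)$ is perfect, so it equals every term of its lower central and derived series. By Lemma~\ref{L:null}, applied to the complement of an interior point, $\Gamma$ dies in a $\pi_1$-null open neighborhood of $H$. Such a neighborhood is orientable, and it suffices to find the ball there. So we may assume that $W$ is orientable.

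By Theorem~\ref{T:slice}, a finite generating set of $\Gamma$ is represented by a link in $H$ that is slice in $W$. Attach an external collar $\partial W\times[0,3]$ to $W$ along $\partial W\times\{0\}$; we look for a ball bounded by $S\times\{3\}$. Let $X$ be the union of $H\times[0,3]$ with disjoint product neighborhoods of the slice disks. These neighborhoods are $2$-handles attached along normal generators of $\Gamma$, so $X$ is a compact \emph{simply connected} $4$-manifold.

We finish by carrying out the construction of Ray and Ruberman~\cite[Theorem 2.4]{RR} inside $X$. Write $Y_2=Y_2^\circ\cup B$, where $B$ is a $3$-ball, and let $\Delta$ be a compact contractible manifold with boundary $Y_2$~\cite{F82}. The boundary of $\Delta\times[1,2]$ is the union of
\[
Q=Y_2^\circ\times[1,2]\qquad\text{and}\qquad Z=(\Delta\times\{1,2\})\cup(B\times[1,2]).
\]
The manifold $Q$ also lies in the interior of $X$. Glue $\Delta\times[1,2]$ to one end of $X\times I$ along $Q$. This gives a cobordism $A$, with a product structure along the boundary, from $X$ to
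\[
X'=(X-\inte(Q))\cup Z.
\]
As $Q$ is acyclic and $\Delta$ is contractible, $A$ is simply connected and $H_*(A,X)=0$. By duality, $H_*(A,X')=0$. The manifold $X-\inte(Q)$ consists of $H\times[2,3]$ and a copy of $X$, joined by $S\times I\times[1,2]$. Its fundamental group is therefore carried by $Y_2^\circ\times\{2\}$, which lies in the contractible manifold $Z$. So $X'$ is simply connected too, and $A$ is an $h$-cobordism. The simply connected $h$-cobordism theorem~\cite[Theorem 7.1A]{FQ} gives a homeomorphism $X'\to X$ that is the identity on the boundary.

In $X'$, the locally flat ball $(B\times\{2\})\cup(S\times[2,3])$ cuts off
\[
(\Delta\times\{2\})\cup(Y_2^\circ\times[2,3])\cong\Delta.
\]
This copy of $\Delta$ meets $\partial X'$ only in $Y_2^\circ\times\{3\}$, which lies in the interior of $H\times\{3\}$. Hence the image of the ball in $X$ is properly embedded in the collared copy of $W$, and splits it as claimed.
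\end{proof}

For many groups the hypothesis on $\pi_1(Y_2)$ holds automatically.

\begin{corollary}\label{C:solvable}
Suppose that $Y$ is a homology sphere and $\pi_1(W)$ has no non-trivial finitely generated perfect subgroup (e.g.\ $\pi_1(W)$ is residually solvable). Then every sphere in $Y$ bounds a topologically embedded ball in $W$.
\end{corollary}

\begin{proof}
The sphere splits $Y$ into two homology spheres, whose fundamental groups have finitely generated perfect images in $\pi_1(W)$.
\end{proof}

The theorem has content even when $Y_1=S^3$.

\begin{corollary}\label{C:engulf}
Let $C$ be a compact contractible $4$-manifold embedded in the interior of a $4$-manifold $X$. If $\pi_1(X-C)\to\pi_1(X)$ is an isomorphism, then $C$ lies in a topologically embedded $4$-ball.
\end{corollary}

\begin{proof}
The homology sphere $\partial C$ is $\pi_1$-null in $W=X-\inte(C)$. Apply Theorem~\ref{T:ball} to $\partial C=S^3\conn\partial C$. The resulting $\Delta$ meets $C$ in $(\partial C)^\circ$, so $C\cup\Delta$ is contractible with boundary $S^3$. It is a $4$-ball by~\cite{F82}.
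\end{proof}

\section{Null-homotopic spheres and free products}\label{S:free}
Throughout this section $W$ is compact, $\pi=\pi_1(W)$, and $S$ is a sphere in $\partial W$ with a collar $S\times[-1,1]$. We first determine what it means for $S$ to be null-homotopic. The minimization in the proof adapts the approach of Dunwoody and Kr\"on~\cite{DK,Kro} to Stallings' theorem on ends of groups, with a boundary condition added.

\begin{proposition}\label{P:tree}
The following are equivalent.
\begin{enumerate}
\item $S$ is null-homotopic in $W$.
\item There is an action of $\pi$ on a tree $\cT$, free and transitive on unoriented edges, and an equivariant map $\partial\wtilde\to\cT$ that projects each lift of $S\times[-1,1]$ onto an edge and sends everything else to vertices.
\item $S$ bounds a compact, connected, two-sided, $\pi_1$-null $3$-manifold $M$ properly embedded in $W$.
\end{enumerate}
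In $(3)$ we may take $M$ to be smooth if $W$ is, and otherwise to be smooth in a smoothing of the complement of a point.
\end{proposition}

\begin{proof}
Assume (3). Then $M$ lifts to $\wtilde$, where it is two-sided and hence orientable. So a lift of $S$ is null-homologous, and (1) follows from the Hurewicz theorem.

Assume (2). Equivariant maps $\wtilde\to\cT$ are sections of a bundle over $W$ with contractible fiber $\cT$, so the given map extends over $\wtilde$. Consider the induced map $W\to\cT/\pi$. If $W$ is not smooth, smooth it away from an interior point that does not map to the midpoint of the edge. Make the map transverse to this midpoint, relative to the boundary, and let $M$ be the component of the preimage that contains $S$. A component of the preimage of $M$ in $\wtilde$ maps to the midpoint of a single edge of $\cT$, so its stabilizer is trivial. This proves (3), together with the last assertion.

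Now assume (1). In each component of $\partial W-S\times(-1,1)$ choose a finite connected graph that carries its fundamental group, and join these graphs by a single edge $e$ crossing the collar. (If $S$ is non-separating, both ends of $e$ are on the same graph.) Enlarge the result to a finite connected graph in $W$ that carries $\pi$. Let $\cG_\partial\subseteq\cG$ be the preimages in $\wtilde$ of the graph before and after the enlargement. Then $\cG$ is connected and locally finite. Each lift $s$ of $S$ is crossed by one lift $e_s$ of $e$, and $\pi$ permutes these lifts freely and transitively.

For a set $A$ of vertices of $\cG$, let $A^*$ be its complement and $\delta A$ the set of edges from $A$ to $A^*$. We refer to $A$ and $A^*$ as the sides of $A$. Call $A$ a \emph{cut for $s$} if $\delta A$ is finite and $e_s$ is its only edge in $\cG_\partial$. Cuts exist. Indeed, the null-homotopy gives a class in
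\[
H_3(\wtilde,\partial\wtilde;\Z/2)\cong H^1_c(\wtilde;\Z/2)
\]
whose restriction to $\partial\wtilde$ is dual to $s$. On $\cG$ this class is represented by a finitely supported cochain. After adding the coboundary of a finitely supported $0$-cochain, we may assume that its support meets $\cG_\partial$ exactly in $e_s$. Since $\wtilde$ is simply connected, the cochain vanishes on cycles, so its support has the form $\delta A$.

Let $\kappa$ be the least value of $|\delta A|$ for a cut, and let $\cC$ be the set of cuts attaining it, for all lifts $s$. This set is invariant under $\pi$ and under complementation. Both sides of any $A\in\cC$ span connected subgraphs, since otherwise the component containing an end of $e_s$ would be a smaller cut. In other words, $\delta A$ is a bond of $\cG$.

An edge $f$ of a connected graph lies in only finitely many bonds of a given size~\cite{TW}. For size one this is clear. If $f$ lies in a larger bond, fix a path joining its ends in the complement of $f$. Removing $f$ from any bond containing it gives a smaller bond of this complement that meets the path, and the claim follows by induction.

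Say that $A$ and $B$ \emph{cross} if all four corners $A\cap B$, $A\cap B^*$, $A^*\cap B$, $A^*\cap B^*$ are non-empty. For $A\in\cC$, let $m(A)$ be the number of members of $\cC$ that cross $A$. To see that $m(A)$ is finite, choose a finite connected subgraph containing $\delta A$. For all but finitely many $B\in\cC$, this subgraph contains no edge of $\delta B$, and so lies in one side of $B$. The other side of $B$ is connected and spans no edge of $\delta A$, so it lies in one side of $A$.

Choose $A\in\cC$ with $m(A)$ least, say a cut for $s$. We claim that $A$ crosses none of its translates. Suppose that it crosses $B=gA$, a cut for $t=gs\neq s$. Replacing $A$ or $B$ by its complement as needed, we may assume that both ends of $e_t$ lie in $A^*$ and both ends of $e_s$ lie in $B^*$. Then $A'=A\cap B^*$ is a cut for $s$ and $B'=A^*\cap B$ is a cut for $t$. Counting edges gives
\[
|\delta A'|+|\delta B'|\leq|\delta A|+|\delta B|=2\kappa,
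\]
so $A',B'\in\cC$. Let $C\in\cC$. If $C$ fails to cross one of $A$ and $B$, then a side of $C$ lies in a side of that set, and is thus disjoint from $A'$ or from $B'$. So $C$ crosses at most one of $A'$ and $B'$. If $C$ crosses neither $A$ nor $B$, then a side of $C$ lies in a side of $A$, and a side of $C$ lies in a side of $B$. These are the same side of $C$, since otherwise a corner would be empty. Thus this side lies in a single corner, and $C$ crosses neither $A'$ nor $B'$. Finally, $A$ itself crosses $B$ but crosses neither $A'$ nor $B'$. Summing over $C$, we find
\[
m(A')+m(B')<m(A)+m(B)=2m(A),
\]
contrary to the choice of $A$.

The partitions $\{gA,gA^*\}$, for $g\in\pi$, are therefore pairwise non-crossing. They are distinct, being cuts for distinct lifts. Each edge of $\cG$ lies in at most $\kappa$ of the sets $\delta(gA)$, so only finitely many of the partitions separate any two vertices. By Dunwoody's construction~\cite[\S II.1]{DD}, such a family is the edge set of a $\pi$-tree $\cT$, and there is an equivariant map from the vertices of $\cG$ to those of $\cT$ such that the geodesic between the images of two vertices consists of the partitions separating them.

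Remove the open collars from $\partial\wtilde$. Each remaining component meets $\cG_\partial$ in a non-empty connected graph, which no partition separates, and so determines a vertex of $\cT$. The ends of $e_{gs}$ are separated by $\{gA,gA^*\}$ and by no other partition, so we may project the collar of $gs$ onto that edge. This proves (2).
\end{proof}

\begin{theorem}\label{T:dehn}
Let $W$ be a compact $4$-manifold whose boundary is a homology sphere, and suppose that $\pi_1(W)$ is not a free product of two non-trivial groups. Then a sphere in $\partial W$ bounds a topologically embedded ball in $W$ if and only if it is null-homotopic in $W$.
\end{theorem}

\begin{proof}
One direction is clear. Suppose that $S$ is null-homotopic, and write $\partial W=Y_1\conn_S Y_2$. Both summands are homology spheres. Let $\Pi_i$ be the image of $\pi_1(Y_i^\circ)$ in $\pi$, with base point on $S$. By Proposition~\ref{P:tree}, $\pi$ acts on a tree with trivial edge stabilizers, and $\Pi_1$ and $\Pi_2$ fix the two ends $v_1$ and $v_2$ of an edge. By Bass--Serre theory, the stabilizer of $v_1$ is a free factor of $\pi$. It contains $\Pi_1$ and meets $\Pi_2$ trivially. By hypothesis it is either trivial or all of $\pi$, so one of the $\Pi_i$ is trivial, and Theorem~\ref{T:ball} applies.
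\end{proof}

The next example uses a device of Hog, Lustig, and Metzler~\cite{HLM} for saving relations in a free product. Kreck, L\"uck, and Teichner~\cite{KLT1} used this device to construct counterexamples to the Kneser conjecture for closed $4$-manifolds, and our Euler characteristic estimate is modeled on theirs.

\begin{theorem}\label{T:example}
There is a compact smooth orientable $4$-manifold $W$, with boundary a homology sphere, and a sphere in $\partial W$ that is null-homotopic in $W$ but bounds no topologically embedded ball.
\end{theorem}

\begin{proof}
Let $P$ be the Poincar\'e homology sphere. Its fundamental group $I^*$ has two generators, and $H_1(I^*)=H_2(I^*)=0$. The manifold $V=P^\circ\times I$ is acyclic, and its boundary is a homology sphere whose fundamental group maps onto $\pi_1(V)=I^*$. Let
\[
W_0=(V\bconn V)\conn 12(S^1\times S^3),
\]
and let $S$ be the sphere that separates the two copies of $\partial V$ in $Y=\partial W_0$. Denote generators of the two copies of $I^*$ by $x,y$ and $x',y'$, and the twelve free generators by $b,d,a_i,c_i$, for $1\leq i\leq5$. Let $W$ be the result of surgery on $21$ circles in $W_0$ that impose the relations
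\begin{gather*}
b^2=[b,x]=[b,y]=1,\qquad ba_ib^{-1}=a_i^3,\\
d^3=[d,x']=[d,y']=1,\qquad dc_id^{-1}=c_i^4,\\
a_i^2=c_i^3.
\end{gather*}
Then $\chi(W)=1-24+42=19$. The first row implies $a_i^8=1$ and the second implies $c_i^{63}=1$. As $8$ and $63$ are coprime, the third then amounts to $a_i^2=c_i^3=1$. Hence $\pi=G_2*G_3$, where
\[
G_p=\Z/p\times\bigl(I^* * (\Z/p)^{*5}\bigr)
\]
and $(\Z/p)^{*5}$ is a free product of five copies of $\Z/p$. The fundamental groups of the two sides of $S$ map non-trivially into $G_2$ and $G_3$, respectively. So the Bass--Serre tree of $G_2*G_3$ satisfies condition (2) of Proposition~\ref{P:tree}, and $S$ is null-homotopic.

Since $Y$ is a homology sphere, there is a non-singular cup product pairing on $H^2(W;\F_p)\cong H^2(W,Y;\F_p)$. It vanishes on the image of $H^2(\pi;\F_p)$. Indeed, the trace of the surgeries has fundamental group $\pi$, so classes in this image extend over the trace, relative to $Y\times I$. Their products may thus be evaluated on $W_0$, where $H^2(W_0;\F_p)=0$.

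Suppose that $S$ bounds a ball. The ball separates $W$, because $H^1(W;\Z)=0$, and both pieces have non-trivial fundamental group. Each $G_p$ has non-trivial center and so is freely indecomposable. By the uniqueness of free product decompositions, we can label the pieces $W_2$ and $W_3$ so that $\pi_1(W_p)\cong G_p$. The K\"unneth formula gives
\[
\dim H^1(G_p;\F_p)=6,\qquad \dim H^2(G_p;\F_p)=11.
\]
The pairing on $W$ is the orthogonal sum of those on $W_2$ and $W_3$, and $H^2(G_p;\F_p)$ injects into $H^2(W_p;\F_p)$. By the previous paragraph its image is isotropic, so $\dim H^2(W_p;\F_p)\geq22$. Since $\partial W_p$ is a homology sphere, duality gives $\chi(W_p)\geq1-6+22-6=11$. Thus $\chi(W)=\chi(W_2)+\chi(W_3)-1\geq21$, a contradiction.
\end{proof}

In contrast, no hypothesis on $\pi$ or on the boundary is needed if we allow stabilization. In particular, the sphere below may be non-separating.

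\begin{theorem}\label{T:stable}
A sphere in the boundary of a compact topological (resp.\ smooth) $4$-manifold $W$ is null-homotopic in $W$ if and only if it bounds a topologically (resp.\ smoothly) embedded ball in $W\conn n(\sss)$ for some $n$.
\end{theorem}

\begin{proof}
A ball in $W\conn n(\sss)$ gives a null-homotopy in $W$ on collapsing the added summands. Conversely, let $S$ be null-homotopic, and take $M$ as in Proposition~\ref{P:tree}. We work smoothly, in the complement of a point if necessary. If $\wtilde$ is spin, give $M$ the spin structure induced on one of its lifts; otherwise give it any spin structure.

Every closed connected spin $3$-manifold is the spin boundary of a $4$-ball with $2$-handles attached~\cite[\S 5.7]{GS}. Apply this to $M\cup_S B^3$ and turn the handles over. We get a framed link $L\subset\inte(M)$ such that surgery on $L$ changes $M$ into $B^3$ and the spin structure extends over the trace. Add the normal direction of $M$ to the framing, and perform surgery on $W$ along $L$. This replaces pairs $(S^1\times D^3,S^1\times D^2)$ in $(W,M)$ by pairs $(D^2\times S^2,D^2\times S^1)$. So $S$ bounds a ball in the surgered manifold $W_L$.

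As $M$ is $\pi_1$-null, $L$ is isotopic in $W$ to a collection of small circles in disjoint balls. Each has two framings, and surgery adds a summand $\sss$ for the framing over which the spin structure of the ball extends. If $\wtilde$ is spin, lifting the isotopy shows that we have this framing on every component. Otherwise there is an immersed $2$-sphere in $W$ on which $w_2$ is non-zero. Sweeping a small circle across this sphere gives an isotopy that interchanges its two framings (compare~\cite[\S 5.2]{GS}), so again we may assume that every component has the desired framing. In either case $W_L\cong W\conn n(\sss)$ relative to the boundary.
\end{proof}

\section{Dehn's lemma for tori}\label{S:tori}
Let $T$ be a torus in $Y=\partial W$ that bounds a compact submanifold $X\subset Y$. Let $\gamma\subset T$ be an essential simple closed curve, and let $e$ be the framing of $\gamma$ given by $T$. We write $X(\gamma)$ for the Dehn filling of $X$ with slope $\gamma$. By~\cite[Proposition 3.2]{RR}, $T$ bounds a solid torus if $\gamma$ is slice with respect to $e$ and the surgered manifold $Y_e(\gamma)$ is irreducible. As the proof below shows, irreducibility forces the filling of one side of $T$ to be $S^3$. In the topological category we can allow a homology sphere.

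\begin{proposition}\label{P:torus}
Suppose that
\begin{enumerate}
\item $\gamma$ bounds a locally flat disk $D\subset W$ over which $e$ extends,
\item $X(\gamma)$ is a homology sphere, and
\item $\pi_1(\inte(X))\to\pi_1(W-D)$ is trivial.
\end{enumerate}
Then $T$ bounds a topologically embedded solid torus in $W$. Condition $(3)$ follows from the others if $\pi_1(W-D)$ has no non-trivial finitely generated perfect subgroup.
\end{proposition}

\begin{proof}
By (1), there is a neighborhood $D\times D^2$ of $D$ that meets $T$ in $\gamma\times J$, where $J$ is a diameter of $D^2$. The exterior $W'$ of this neighborhood has boundary $Y_e(\gamma)$. Replacing $\gamma\times J$ by $D\times\partial J$ turns $T$ into a sphere $S\subset\partial W'$. On one side, $S$ bounds a copy of $X$ with a $3$-dimensional $2$-handle attached along $\gamma$, that is, $X(\gamma)^\circ$. The map in (3) factors through the surjection $\pi_1(X)\to\pi_1(X(\gamma))$, which proves the last assertion. It also shows that $\pi_1(X(\gamma))$ dies in $W'$, so $S$ bounds a ball in $W'$ by Theorem~\ref{T:ball}. The union of this ball with the $1$-handle $D\times J$ is a solid torus with boundary $T$.
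\end{proof}

\end{document}
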